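\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\si}{\sigma}
\newcommand{\dbar}{\bar\partial}
\newcommand{\up}{{(U,P)}}
\newcommand{\hxd}{H^0(X,L^d)}
\newcommand{\rhxd}{\R H^0(X,L^d)}
\newcommand{\rcsi}{\R C_\si}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\title{A short proof of the lower estimates\\ for the topology of random real hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gayet and Welschinger proved that a given closed hypersurface of $\R^n$ occurs on average at least $c\sqrt d^{\,n}$ times in the real zero set of a random real section of $L^d$. Here $L$ is a positive line bundle over a real projective $n$-manifold, $d$ is large and $c>0$ is explicit. We give a short proof of this theorem, with a larger constant. It requires no asymptotics of the Bergman kernel, no limiting Gaussian field and no estimate on sections that is uniform along the real locus. Its only non-elementary step is one application of H\"ormander's $L^2$-estimate.
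\end{abstract}

\section{Introduction}

How many copies of a given closed hypersurface of $\R^n$ should one expect to find in a random real hypersurface of large degree $d$? D.~Gayet and J.-Y.~Welschinger showed that the order of magnitude is $\sqrt d^{\,n}$. They proved the upper bound in \cite{GW0} and the lower bound, with an explicit constant, in \cite{GW}. This paper gives a simpler proof of the lower bound.

The setting is that of \cite{GW}. Let $X$ be a smooth complex projective manifold of dimension $n\geq 1$, with an antiholomorphic involution $c_X$ whose fixed locus $\R X$ is non-empty. Let $L$ be a holomorphic line bundle over $X$, with a real structure $c_L$ lifting $c_X$ and a $c_L$-invariant Hermitian metric $h$. We assume that the curvature form $\omega$ is positive, where $\omega=\frac{1}{2i\pi}\partial\dbar\log h(e_L,e_L)$ for any local holomorphic frame $e_L$. Distances and volumes $\Vol_h$ in $\R X$ refer to the metric $g_h=\omega(\cdot,i\,\cdot)$. Given any volume form $dx$ on $X$, we set
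$$\|\si\|^2=\int_X|\si|^2_{h^d}\,dx$$
for sections $\si$ of $L^d$. A section is real if it is fixed by the conjugation $\si\mapsto c_{L^d}\circ\si\circ c_X$. The space $\rhxd$ of real holomorphic sections carries the Gaussian probability measure $\mu_\R$ with density proportional to $e^{-\|\si\|^2}$, and $E$ denotes the expectation for $\mu_\R$. The sections that do not vanish transversally form a closed subset $\R\Delta_d$, which has measure zero for large $d$ by Bertini's theorem. For $\si\notin\R\Delta_d$, the set $\rcsi=\si^{-1}(0)\cap\R X$ is a smooth hypersurface of $\R X$.

Let $\Sigma$ be a non-empty smooth closed hypersurface of $\R^n$, that is, compact and without boundary. By a \emph{copy of $\Sigma$} for $\si$ we mean a pair $(U',\Sigma')$ diffeomorphic to $(\R^n,\Sigma)$, where $U'$ is open in $\R X$ and $\Sigma'\subset U'\cap\rcsi$. Let $N_\Sigma(\si)$ be the largest number of copies whose open sets $U'$ are pairwise disjoint. In \S\ref{sec constants} we recall the constant $c_\Sigma$ of \cite{GW} and define a constant $c'_\Sigma$. Both depend on $\Sigma$ alone, and $c'_\Sigma\geq c_\Sigma>0$.

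\begin{Theorem}\label{main}
Let $(L,h)$ be a real holomorphic Hermitian line bundle of positive curvature over a smooth real projective manifold $X$ of dimension $n\geq1$. For every closed hypersurface $\Sigma$ of $\R^n$, connected or not,
$$\liminf_{d\to\infty}\frac{E(N_\Sigma)}{\sqrt d^{\,n}}\ \geq\ c'_\Sigma\Vol_h(\R X)\ \geq\ c_\Sigma\Vol_h(\R X).$$
\end{Theorem}

The bound with $c_\Sigma$ is the main theorem of \cite{GW}. As in that paper, it yields bounds for the Betti numbers $b_i$ of $\rcsi$ and for its Morse numbers $m_i$, where $m_i$ is the least number of critical points of index $i$ of a Morse function. Let $\mathcal H_n$ consist of one representative of each diffeomorphism class of closed connected hypersurfaces of $\R^n$.

\begin{Corollary}\label{coro}
Under the hypotheses of Theorem \ref{main}, for $0\leq i\leq n-1$,
$$\liminf_{d\to\infty}\frac{E(b_i)}{\sqrt d^{\,n}}\geq\Big(\sum_{\Sigma\in\mathcal H_n}c'_\Sigma\, b_i(\Sigma)\Big)\Vol_h(\R X).$$
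The same holds with $m_i$ in place of $b_i$.
\end{Corollary}

We know of two earlier routes to such estimates. The first is the barrier method of F.~Nazarov and M.~Sodin \cite{NS1}, as carried out in \cite{GW,GW2}; see \cite{BK} for a recent variant for plane curves. One constructs trivializations of $L$ with uniform bounds along $\R X$, then a section that imitates a polynomial equation of $\Sigma$ and inherits its quantitative transversality. The random section is split along this barrier, and the remainder is controlled by G.~Tian's asymptotics for peak sections \cite{Tian}.

The second route starts from the near-diagonal asymptotics of the Bergman kernel \cite{BSZ}. One deduces that the rescaled sections converge in law to the Bargmann--Fock field, and then identifies the support of this field. It is developed by A.~Lerario and M.~Stecconi in \cite{LS1,LS2} and applied to line bundles, in a complex setting, by M.~Ancona and D.~Gayet in \cite{AG}. Local limits also underlie the finer laws of \cite{NS2,Wig}. This route is brief once these three results are granted, but the support argument gives no value for the constant.

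Our proof keeps the idea of a barrier. It also keeps from \cite{GW} the use of H\"ormander's estimate on a truncated polynomial, the stability Lemma \ref{stability}, and the use of the mean value and Markov inequalities. Three observations remove the rest.
\begin{enumerate}
\item The variances of the random section and of its derivatives need only be bounded from above. Such bounds are local: Bessel's inequality in a ball gives them, and they integrate exactly to the constant $\rho_R$ of \cite{GW}. Neither \cite{Tian} nor \cite{BSZ} is needed. The local nature of upper bounds for Bergman functions is well known from holomorphic Morse inequalities, see R.~Berman \cite{Ber}.
\item Translating a symmetric set by $a$ divides its Gaussian measure by at most $e^{\|a\|^2}$. With this we compare the random section directly with the polynomial, and no splitting is required. The barrier only has to converge, and we need neither a rate nor its transversality. The inequality is classical \cite{LiShao}, and is used in a similar way for hole probabilities in \cite{holes}.
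\item The disjoint balls in which copies are counted can be chosen after the section. By Fatou's lemma it is then enough to work at one fixed real point, in one chart. Averaging over the centres of the balls is borrowed from the integral-geometric argument of \cite{NS2}.
\end{enumerate}

Section \ref{sec affine} deals with hypersurfaces of $\R^n$ and defines the constants. Section \ref{sec proof} proves Theorem \ref{main} and Corollary \ref{coro}. No result of \cite{GW} is assumed.

\section{Affine hypersurfaces and their equations}\label{sec affine}

In this section we define $c_\Sigma$ and $c'_\Sigma$, and check that a transversal equation of $\Sigma$ can be perturbed. We write $B(r)$ for the open ball of radius $r$ centred at $0$ in $\C^n$, $B_\R(r)=B(r)\cap\R^n$, and $dz$ for the Lebesgue measure of $\C^n$. We also write $\nabla f=(\partial_1f,\dots,\partial_nf)$, with complex derivatives when $f$ is holomorphic.

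\subsection{Regular pairs and the two constants}\label{sec constants}

\begin{Definition}[\cite{GW}]\label{pair}
A regular pair $\up$ consists of a bounded open set $U\subset\R^n$ and a real polynomial $P$ such that $P^{-1}(0)\cap U$ is compact and contains no critical point of $P$. It belongs to $\mathcal I_\Sigma$ if $P^{-1}(0)\cap U$ contains a hypersurface isotopic to $\Sigma$ in $\R^n$. A pair of positive numbers $(\delta,\epsilon)$ belongs to $\mathcal T_\up$ if
\begin{enumerate}
\item $\inf_{U\setminus K}|P|>\delta$ for some compact set $K\subset U$, and
\item $|\nabla P|>\epsilon$ at every point of $U$ where $|P|<\delta$.
\end{enumerate}
\end{Definition}

For a regular pair we set $R=R_\up=\max(1,\sup_{y\in U}|y|)$, so that $U\subset B_\R(R)$, and
$$\|P\|^2_{L^2}=\int_{\C^n}|P(z)|^2e^{-\pi|z|^2}dz,\qquad \rho_R=\inf_{s>0}\frac{(R+s)^{2n}}{s^{2n}}e^{\pi(R+s)^2},$$
\begin{equation}\label{tau}
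\tau=\tau_\up=2\rho_R\|P\|_{L^2}^2\inf_{(\delta,\epsilon)\in\mathcal T_\up}\Big(\frac1{\delta^2}+\frac{\pi n}{\epsilon^2}\Big).
\end{equation}
With $m_\tau=\sup_{a\geq\sqrt\tau}\frac1{\sqrt\pi}\big(1-\frac{\tau}{a^2}\big)\int_a^\infty e^{-t^2}dt$, the constant of \cite{GW} and ours are
\begin{equation}\label{constants}
c_\Sigma=\sup_{\up\in\mathcal I_\Sigma}\frac{m_\tau}{2^n\Vol B_\R(R)},\qquad
c'_\Sigma=\sup_{\up\in\mathcal I_\Sigma}\frac{\frac12e^{-\tau/2}}{2^n\Vol B_\R(R)}.
\end{equation}
A pair with $\mathcal T_\up=\emptyset$ has $\tau=+\infty$ and contributes $0$.

\begin{Lemma}\label{compare}
For every closed hypersurface $\Sigma$ of $\R^n$, $c'_\Sigma\geq c_\Sigma>0$.
\end{Lemma}

\begin{proof}
For $a\geq0$ we have $\int_0^\infty e^{-(a+t)^2}dt\leq\frac{\sqrt\pi}2e^{-a^2}$. Hence $m_\tau\leq\frac12e^{-\tau}$, and $c_\Sigma\leq c'_\Sigma$.

For positivity we need one pair in $\mathcal I_\Sigma$ with $\tau<\infty$, and we follow H.~Seifert \cite{Sei}. Since $\Sigma$ is two-sided, it has a smooth signed distance function $u$ on a tubular neighbourhood $\{|u|\leq3a\}$, for some $a>0$. By the Weierstrass theorem, some polynomial $P$ satisfies $|P-u|<a/2$ and $|\nabla(P-u)|<1/2$ there. Along each normal segment, $P$ has positive derivative and changes sign. Its zero set in $U=\{|u|<3a\}$ is therefore a graph over $\Sigma$. Thus $\up\in\mathcal I_\Sigma$, and $(a,1/2)\in\mathcal T_\up$ with $K=\{|u|\leq2a\}$.
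\end{proof}

\subsection{Perturbation of an equation}

\begin{Lemma}\label{stability}
Let $\up\in\mathcal I_\Sigma$ and $(\delta,\epsilon)\in\mathcal T_\up$. Let $g:U\to\R$ be smooth, with $|g|<\delta$ and $|\nabla g|<\epsilon$. Then $P+g$ vanishes on a hypersurface $\Sigma'\subset U$ such that $(B_\R(R),\Sigma')$ is diffeomorphic to $(\R^n,\Sigma)$.
\end{Lemma}

\begin{proof}
Set $P_t=P+tg$ for $0\leq t\leq1$. Its gradient does not vanish on the open set $\Omega=\{y\in U:|P|<\delta\}\subset K$. Its zeros lie in $Z=\{y\in U:|P|\leq|g|\}\subset\Omega$, which is closed in $K$ and so compact. Choose a smooth function $\beta$ with compact support in $\Omega$ and equal to $1$ near $Z$. Let $(\varphi_t)$ be the isotopy of $\R^n$ generated by the vector field $-\beta g\nabla P_t/|\nabla P_t|^2$. For $y\in U$,
$$\frac{\partial}{\partial t}\,P_t(\varphi_t(y))=\big((1-\beta)g\big)(\varphi_t(y)),$$
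which vanishes when $\varphi_t(y)$ is near $Z$. The set of $t$ such that $P_t(\varphi_t(y))=0$ is thus open and closed, and $P+g$ vanishes on $\varphi_1(P^{-1}(0)\cap U)$. This set contains a hypersurface $\Sigma'$ isotopic to $\Sigma$. Finally, there is a radial diffeomorphism $B_\R(R)\to\R^n$ that fixes the compact set $\Sigma'$.
\end{proof}

\section{Copies of an affine hypersurface in a random real hypersurface}\label{sec proof}

We fix a real point and look at sections at the scale $1/\sqrt d$ around it. We show that every real polynomial is a limit of sections (Proposition \ref{barrier}) and bound the mean size of a random section (Proposition \ref{noise}). Together these give a copy of $\Sigma$ near the point with positive probability (Proposition \ref{proba}). The theorem follows by integrating over the point.

The pointwise norm of a real section is $c_X$-invariant. Averaging the measure $dx$ under $c_X$ therefore does not change $\mu_\R$, and we assume from now on that $dx$ is invariant. Conjugation is then an antilinear isometry preserving $\hxd$. It follows that the orthogonal projection $\Pi_d$ onto $\hxd$ maps real sections to real sections, and that an orthonormal basis $(\si_k)$ of $\rhxd$ is also an orthonormal basis of $\hxd$. The coordinates in this basis are independent and centred, with variance $1/2$. So for every complex linear form $\ell$ on $\hxd$,
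\begin{equation}\label{variance}
E\big(|\ell(\si)|^2\big)=\frac12\sum_k|\ell(\si_k)|^2=\frac12\|\ell\|^2 .
\end{equation}

\subsection{Sections that approximate a polynomial}\label{sec chart}

Fix $x\in\R X$. Until the proof of Theorem \ref{main}, all constants and rates of convergence may depend on $x$.

Choose holomorphic coordinates $z$ centred at $x$ and isometric at $x$, in which $c_X(z)=\bar z$. Choose a real local holomorphic frame $e_0$ of $L$ with norm one at $x$. By the definition of $\omega$,
$$-\log|e_0|_h^2=2\Re\, p(z)+\pi|z|^2+O(|z|^3)$$
for a unique polynomial $p$ of degree at most two with $p(0)=0$. The left side is invariant under $z\mapsto\bar z$, so $p$ has real coefficients. The frame $e_L=\exp(p)\,e_0$ is then real, and $\phi=-\log|e_L|^2_h=\pi|z|^2+O(|z|^3)$. Write $dx=v(z)dz$, and fix a ball $B(r_0)$, relatively compact in the chart, on which $\phi\geq|z|^2$.

To a section $\si$ of $L^d$ we associate the function $f_\si$ on $B(r_0\sqrt d)$ defined by
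$$\si(z)=\sqrt{d^n/v(0)}\;f_\si(\sqrt d\,z)\;e_L^d(z).$$
If $\si$ is real, then $f_\si$ takes real values at real points. A change of variables gives
\begin{equation}\label{norm}
\int_{B(r_0)}|\si|^2_{h^d}\,dx=\int_{B(r_0\sqrt d)}|f_\si|^2w_d\,dz,
\quad\text{where } w_d(z)=\frac{v(z/\sqrt d)}{v(0)}e^{-d\phi(z/\sqrt d)}.
\end{equation}
Moreover, for some constant $C$,
\begin{equation}\label{weight}
w_d(z)\leq Ce^{-|z|^2},\quad\text{and}\quad w_d(z)\to e^{-\pi|z|^2}\text{ uniformly on compact sets.}
\end{equation}

We use H\"ormander's estimate in the following form: there is a constant $C'$ such that, for all large $d$ and all smooth sections $u$ of $L^d$,
\begin{equation}\label{hormander}
\|u-\Pi_du\|^2\leq\frac{C'}d\|\dbar u\|^2 .
\end{equation}
This is the $L^2$ existence theorem (\cite{Hor}, \cite[Chapter VIII, \S6]{Dem}) for $(n,1)$-forms with values in $L^d\otimes K_X^{-1}$, whose curvature is at least $\frac d2\omega$ for large $d$.

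\begin{Proposition}\label{barrier}
For every real polynomial $P$ there are sections $\si_{P,d}\in\rhxd$ such that $\limsup_{d}\|\si_{P,d}\|\leq\|P\|_{L^2}$ and $f_{\si_{P,d}}\to P$ in the $C^1$-norm of every ball of $\C^n$.
\end{Proposition}

\begin{proof}
Let $\chi:B(r_0)\to[0,1]$ be smooth, radial, compactly supported and equal to $1$ near $0$. Let $u_d$ be the real section $\sqrt{d^n/v(0)}\,\chi(z)P(\sqrt d\,z)\,e_L^d$, extended by zero, and set $\si_{P,d}=\Pi_du_d$. By (\ref{norm}), (\ref{weight}) and dominated convergence,
$$\|\si_{P,d}\|\leq\|u_d\|\to\|P\|_{L^2},\qquad \|\dbar u_d\|^2\leq\sup|\dbar\chi|^2\int_{B(r_0\sqrt d)}|P|^2w_d\,dz=O(1).$$
Hence $\|\si_{P,d}-u_d\|\to0$ by (\ref{hormander}). On any fixed ball, $f_{u_d}=P$ for large $d$. By (\ref{norm}) and (\ref{weight}), the holomorphic functions $f_{\si_{P,d}}-P$ thus tend to $0$ in $L^2$ of every ball. By Cauchy's estimates they do so in $C^1$.
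\end{proof}

\subsection{The mean size of a rescaled section}

Given $R,\delta,\epsilon>0$ and a function $f$ holomorphic near the closure of $B(R)$, we set
$$Q_f=\frac{|f|^2}{\delta^2}+\frac{|\nabla f|^2}{\epsilon^2},\qquad q(f)=\sup_{B(R)}\sqrt{Q_f},\qquad\kappa=\frac1{\delta^2}+\frac{\pi n}{\epsilon^2}.$$
Thus $q$ is a $C^1$-norm on $B(R)$.

\begin{Proposition}\label{noise}
For all $R,\delta,\epsilon>0$, $\ \limsup_{d\to\infty}E\big(q(f_\si)^2\big)\leq\frac12\kappa\rho_R$.
\end{Proposition}

\begin{proof}
Fix $s>0$ and $0<\lambda<1$. The integrals of $e^{-\pi|\zeta|^2}$ and $\pi|\zeta_j|^2e^{-\pi|\zeta|^2}$ over $\C^n$ equal $1$. Choose $r$ such that their integrals over $B(r)$ exceed $\lambda$. Take $d$ so large that $w_d(z)\geq\lambda e^{-\pi|z|^2}$ on $B(R+s+r)$.

Let $\si\in\hxd$ and $z\in B(R+s)$, and set $F(\zeta)=f_\si(z+\zeta)\exp(-\pi\sum_k\bar z_k\zeta_k)$. Monomials are orthogonal on $B(r)$ for any radial weight. So for each $j$, Bessel's inequality and (\ref{norm}) give
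\begin{align*}
\lambda\Big(|F(0)|^2+\frac1\pi|\partial_jF(0)|^2\Big)&\leq\int_{B(r)}|F(\zeta)|^2e^{-\pi|\zeta|^2}d\zeta\\
&=e^{\pi|z|^2}\int_{B(r)}|f_\si(z+\zeta)|^2e^{-\pi|z+\zeta|^2}d\zeta\ \leq\ \frac{e^{\pi|z|^2}}{\lambda}\|\si\|^2.
\end{align*}
Now $f_\si(z)=F(0)$ and $\partial_jf_\si(z)=\pi\bar z_jF(0)+\partial_jF(0)$. By the Cauchy--Schwarz inequality,
$$|f_\si(z)|^2\leq\frac{e^{\pi|z|^2}}{\lambda^2}\|\si\|^2,\qquad|\partial_jf_\si(z)|^2\leq\big(\pi+\pi^2|z_j|^2\big)\frac{e^{\pi|z|^2}}{\lambda^2}\|\si\|^2.$$
Applying (\ref{variance}) to these $n+1$ linear forms in $\si$, we obtain
$$E\big(Q_{f_\si}(z)\big)\leq\frac{\kappa}{2\lambda^2}\Big(1+\frac{\pi|z|^2}n\Big)e^{\pi|z|^2}\qquad\text{for }z\in B(R+s).$$
Since $Q_f$ is non-negative and subharmonic, $q(f)^2\leq\frac1{\Vol B(s)}\int_{B(R+s)}Q_f\,dz$. Taking expectations and using polar coordinates,
\begin{align*}
E\big(q(f_\si)^2\big)&\leq\frac{\kappa}{2\lambda^2s^{2n}}\int_0^{R+s}\big(2n\,t^{2n-1}+2\pi\,t^{2n+1}\big)e^{\pi t^2}dt\\
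&=\frac{\kappa}{2\lambda^2}\,\frac{(R+s)^{2n}}{s^{2n}}\,e^{\pi(R+s)^2}.
\end{align*}
Let $d\to\infty$, then $\lambda\to1$, and take the infimum over $s$.
\end{proof}

\subsection{Probability of a copy near a real point}

For $r>0$, let $G_d(r)$ be the set of pairs $(x,\si)\in\R X\times(\rhxd\setminus\R\Delta_d)$ such that $\si$ has a copy $(U',\Sigma')$ of $\Sigma$ with $\overline{U'}$ contained in the open geodesic ball $B_h(x,r)\subset\R X$. A small change of $\si\notin\R\Delta_d$ moves $\rcsi$ by a diffeomorphism of $\R X$ close to the identity. Hence $G_d(r)$ is open and $N_\Sigma$ is locally constant. In particular, both are measurable.

\begin{Proposition}\label{proba}
Let $\up\in\mathcal I_\Sigma$ and $R'>R=R_\up$. For every $x\in\R X$,
$$\liminf_{d\to\infty}\ \mu_\R\big\{\si:(x,\si)\in G_d(R'/\sqrt d)\big\}\geq\frac12e^{-\tau_\up/2}.$$
\end{Proposition}

\begin{proof}
Let $(\delta,\epsilon)\in\mathcal T_\up$ and $t>\sqrt{\kappa\rho_R}$. By Proposition \ref{barrier}, $\eta_d=q(f_{\si_{P,d}}-P)$ tends to $0$. By Proposition \ref{noise} and Markov's inequality, the set
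$$A_d=\{\theta\in\rhxd:q(f_\theta)<t(1-\eta_d)\}$$
has measure at least $1/2$ for large $d$. Set $a=t\si_{P,d}$. Since $A_d=-A_d$,
\begin{align*}
\mu_\R(a+A_d)&=e^{-\|a\|^2}\int_{A_d}e^{-2\langle a,\theta\rangle}d\mu_\R(\theta)\\
&=e^{-\|a\|^2}\int_{A_d}\cosh\big(2\langle a,\theta\rangle\big)\,d\mu_\R(\theta)\ \geq\ \frac12e^{-t^2\|\si_{P,d}\|^2}.
\end{align*}
Every $\si\in a+A_d$ satisfies $q(f_\si/t-P)<1$, by the triangle inequality. Lemma \ref{stability} therefore applies to $g=f_\si/t-P$. It provides a copy of $\Sigma$ for $\si$ whose open set is the coordinate ball $B_\R(R/\sqrt d)$. The chart is isometric at $x$, so the closure of this ball lies in $B_h(x,R'/\sqrt d)$ for large $d$.

The lower limit in the statement is thus at least $\frac12\exp(-t^2\|P\|^2_{L^2})$. We conclude by letting $t^2$ decrease to $\kappa\rho_R$ and optimizing over $(\delta,\epsilon)$, see (\ref{tau}).
\end{proof}

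\begin{proof}[Proof of Theorem \ref{main}]
Let $\up\in\mathcal I_\Sigma$, $R'>R_\up$ and $r=R'/\sqrt d$. Since $\R X$ is a compact Riemannian manifold,
$$V_d=\sup_{x\in\R X}\Vol_hB_h(x,2r)\ \underset{d\to\infty}{\sim}\ \frac{2^n\Vol B_\R(R')}{\sqrt d^{\,n}}.$$
Given $\si\notin\R\Delta_d$, let $S_\si=\{x:(x,\si)\in G_d(r)\}$. Choose a maximal subset of $S_\si$ whose points are at mutual distances at least $2r$. The balls of radius $r$ around these points are disjoint and each contains a copy of $\Sigma$, so there are at most $N_\Sigma(\si)$ of them. By maximality, the balls of radius $2r$ around them cover $S_\si$. Hence $V_dN_\Sigma(\si)\geq\Vol_h(S_\si)$, and Fubini's theorem gives
$$V_d\,E(N_\Sigma)\geq\int_{\R X}\mu_\R\big\{\si:(x,\si)\in G_d(r)\big\}\,d\!\Vol_h(x).$$
By Fatou's lemma and Proposition \ref{proba},
$$\liminf_{d\to\infty}\frac{E(N_\Sigma)}{\sqrt d^{\,n}}\geq\frac{\frac12e^{-\tau_\up/2}}{2^n\Vol B_\R(R')}\Vol_h(\R X).$$
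Let $R'$ decrease to $R_\up$ and take the supremum over $\mathcal I_\Sigma$. By (\ref{constants}), this is the first inequality of the theorem. The second is Lemma \ref{compare}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}]
For each $\Sigma\in\mathcal H_n$, at least $N_\Sigma(\si)$ connected components of $\rcsi$ are diffeomorphic to $\Sigma$. Betti numbers add over components, so $E(b_i)\geq\sum_{\Sigma\in\mathcal F}b_i(\Sigma)E(N_\Sigma)$ for every finite subset $\mathcal F$ of $\mathcal H_n$. Apply Theorem \ref{main} to each term and take the supremum over $\mathcal F$. Morse numbers also add over components, and the same argument applies to them.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} M. Ancona and D. Gayet, \emph{How curved is a random complex curve?}, arXiv:2402.11972.

\bibitem{BK} T. Bayraktar and A. U. \"O. Ki\c{s}isel, \emph{On nests and large components of random real algebraic curves}, arXiv:2604.18350.

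\bibitem{Ber} R. Berman, \emph{Bergman kernels and local holomorphic Morse inequalities}, Math. Z. \textbf{248} (2004), 325--344.

\bibitem{BSZ} P. Bleher, B. Shiffman and S. Zelditch, \emph{Universality and scaling of correlations between zeros on complex manifolds}, Invent. Math. \textbf{142} (2000), 351--395.

\bibitem{holes} \emph{Critical point holes in smooth Gaussian fields}, preprint, arXiv:2612.12353, \S5.1.

\bibitem{Dem} J.-P. Demailly, \emph{Complex analytic and differential geometry}, Institut Fourier, Grenoble, 2012.

\bibitem{GW} D. Gayet and J.-Y. Welschinger, \emph{Lower estimates for the expected Betti numbers of random real hypersurfaces}, J. London Math. Soc. \textbf{90} (2014), 105--120. The constants are quoted from the preprint arXiv:1303.3035.

\bibitem{GW2} D. Gayet and J.-Y. Welschinger, \emph{Expected topology of random real algebraic submanifolds}, J. Inst. Math. Jussieu \textbf{14} (2015), 673--702.

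\bibitem{GW0} D. Gayet and J.-Y. Welschinger, \emph{Betti numbers of random real hypersurfaces and determinants of random symmetric matrices}, J. Eur. Math. Soc. \textbf{18} (2016), 733--772.

\bibitem{Hor} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\dbar$ operator}, Acta Math. \textbf{113} (1965), 89--152.

\bibitem{LS1} A. Lerario and M. Stecconi, \emph{Differential topology of Gaussian random fields}, arXiv:1902.03805.

\bibitem{LS2} A. Lerario and M. Stecconi, \emph{Maximal and typical topology of real polynomial singularities}, arXiv:1906.04444.

\bibitem{LiShao} W. V. Li and Q.-M. Shao, \emph{Gaussian processes: inequalities, small ball probabilities and applications}, Handbook of Statistics \textbf{19}, North-Holland, 2001, 533--597.

\bibitem{NS1} F. Nazarov and M. Sodin, \emph{On the number of nodal domains of random spherical harmonics}, Amer. J. Math. \textbf{131} (2009), 1337--1357.

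\bibitem{NS2} F. Nazarov and M. Sodin, \emph{Asymptotic laws for the spatial distribution and the number of connected components of zero sets of Gaussian random functions}, J. Math. Phys. Anal. Geom. \textbf{12} (2016), 205--278.

\bibitem{Sei} H. Seifert, \emph{Algebraische Approximation von Mannigfaltigkeiten}, Math. Z. \textbf{41} (1936), 1--17.

\bibitem{Tian} G. Tian, \emph{On a set of polarized K\"ahler metrics on algebraic manifolds}, J. Differential Geom. \textbf{32} (1990), 99--130.

\bibitem{Wig} I. Wigman, \emph{On the expected Betti numbers of the nodal set of random fields}, arXiv:1903.00538.

\end{thebibliography}

\end{document}
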